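\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofc}{\noindent{\sc Proof} \ }
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hb}{\widehat{b}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oz}{\overline{z}}
\newcommand{\tm}{T_{max}}
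\allowdisplaybreaks

\begin{document}
\title{Aggregation through signal consumption:\\
Doubly exponential densities in high-dimensional balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study how large the population density in the Neumann problem for
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\na\cdot(u\na v),\\[1mm]
 v_t=\Delta v-uv
 \end{array}\right.
\]
can become if the initial data are of size $M$. In the unit ball of any sufficiently large dimension, we find a fixed pair of smooth functions whose multiple by a large factor $M$ evolves into densities of at least $\exp(e^{cM})$. Conversely, in every smoothly bounded domain of any dimension the density remains below $\exp(e^{CM\ln M})$ for all times.
\end{abstract}

\section{Introduction}
Bacteria which swim toward a substance and at the same time use it up, as in the experiments of \cite{tuval}, are commonly described by variants of
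\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
 \frac{\pa u}{\pa\nu}=\frac{\pa v}{\pa\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
 \end{array}\right.
\end{equation}
where $\Om\subset\R^n$ is a bounded domain with smooth boundary. Much of the literature surveyed in \cite{survey} revolves around one question: to what extent can this interaction make cells aggregate?

The results available for (\ref{0}) all limit aggregation. Solutions are global and bounded if $\|v_0\|_{L^\infty(\Om)}$ is small (\cite{tao}), and they are global and smooth in convex planar domains (\cite{win_CPDE}). For large data, weak solutions which eventually become smooth and spatially homogeneous were constructed in convex three-dimensional domains in \cite{taowin}, and in arbitrary dimension and geometry by Lankeit and Winkler (\cite{LW}). This left open what happens at intermediate times. Recently, Shi, Wang and Yang excluded finite-time blow-up in every dimension (\cite{SWY2}, building on \cite{SWY1}). Their proof examines limits of rescalings at a hypothetical blow-up time, and their theorem does not say how large $u$ may become.

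In systems with signal production, large densities have been detected even in situations in which blow-up is absent or unknown (\cite{win_JNS}, \cite{lankeit}, \cite{painter_win}). We are not aware of such a result for (\ref{0}), and one might expect none, since any accumulation of cells destroys the signal that attracts them. The purpose of this paper is to show that in high dimensions this expectation fails drastically. Densities can become {\em doubly exponential} in the size of the data, and up to a logarithm in the inner exponent this is the true order of growth.

To describe the mechanism, we note that data of size $M$ in (\ref{0}) correspond to data of size one in a system with diffusivities $\eps=\frac1M$. A shell of cells around an unpopulated core then forms a front which moves inward. The front leaves cells behind, but in high dimensions its shrinking area makes up for this loss. It therefore contracts at least like $\sqrt{T-t}$, in a way reminiscent of converging shocks in gas dynamics (\cite{guderley}). The process goes on as long as the signal in the core is intact. While the radius is halved, only a fraction $e^{-c/\eps}$ of this signal is lost, so that about $e^{c/\eps}$ halvings take place.

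Our proof follows the front through all these scales without constructing a self-similar profile or studying its stability. It rests on a minimum principle for radial solutions (Lemma \ref{lem_min}), the simplest instance of which states that the inequality
\[
 uv\ge\frac34\,(-v_r)_+^2
\]
is preserved for every diffusivity. A refined version detects the gain due to the converging geometry. This allows us to slide a contracting barrier against the solution, and to show that contact can only occur at a doubly exponentially small radius. The minimum principle follows the idea of invariant regions from \cite{CCS}. It is modeled on a Riemann invariant of the system $u_t=(uq)_x$, $q_t=u_x$, whose Riemann invariants were used in \cite{na} to prove gradient blow-up. The sliding is in the spirit of \cite{BN}.

The upper bound relies on the energy identity that also underlies \cite{win_CPDE} and \cite{LW}. From \cite{SWY1} and \cite{SWY2} we take two ideas: to localize this identity with a freely normalized density, and to exploit that the signal is almost constant on most small backward parabolic scales. We combine them in a single differential inequality resembling the monotonicity formula of \cite{struwe}. This yields explicit bounds that are uniform in time, and does not use the regularity theorem of \cite{SWY2}.

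\medskip
\noindent{\bf Main results.} \quad We consider initial data satisfying
\begin{equation}\label{init}
 u_0,v_0\in C^\infty(\bom),\qquad 0\le u_0\not\equiv0,\qquad v_0>0\ \mbox{ in }\bom,\qquad
 \tfrac{\pa u_0}{\pa\nu}=\tfrac{\pa v_0}{\pa\nu}=0\ \mbox{ on }\pO,
\end{equation}
and write $B_r$ for the ball of radius $r$ about the origin. Our principal result is the following.

\begin{theo}\label{theo_low}
 There exist $n_0\in\mathbb{N}$ and $c>0$ with the following property. If $n\ge n_0$ and $\Om=B_1\subset\R^n$, then one can find radial functions $u_0,v_0$ fulfilling (\ref{init}), and $M_0>0$, such that for each $M\ge M_0$ the classical solution of (\ref{0}) with initial data $(Mu_0,Mv_0)$ satisfies
 \begin{equation}\label{low}
  \frac{1}{|B_{2\rho}|}\int_{B_{2\rho}}u(\cdot,t_M)\ge\frac1{\rho^2},
  \qquad\mbox{where}\quad\rho:=\exp\big(-e^{cM}\big),
 \end{equation}
 at some time $t_M\in(0,\frac1M]$.
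\end{theo}

By H\"older's inequality, $\|u(\cdot,t_M)\|_{L^p(\Om)}$ is then doubly exponential in $M$ for each $p\in(\frac n2,\infty]$. In these dimensions, no a priori estimate for such a norm can therefore hold with constants that are polynomial, or exponential in a power of $M$. Essentially faster growth, on the other hand, is impossible in any domain.

\begin{theo}\label{theo_up}
 Let $n\ge1$ and $\Om\subset\R^n$ be a bounded domain with smooth boundary. Then there is $C=C(\Om)>0$ such that whenever $M\ge2$ and $(u_0,v_0)$ satisfies (\ref{init}) and
 \begin{equation}\label{size}
  u_0\le M,\qquad v_0\le M\qquad\mbox{and}\qquad\frac{|\na v_0|^2}{v_0}\le M\qquad\mbox{in }\Om,
 \end{equation}
 the classical solution of (\ref{0}) is global, with
 \[
  u\le\exp\big(e^{CM\ln M}\big)\qquad\mbox{in }\Om\times(0,\infty).
 \]
\end{theo}

Together, the two theorems identify the order of the largest possible density.

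\begin{cor}
 Let $n\ge n_0$ and $\Om=B_1\subset\R^n$. Let $U(M)$ be the supremum of $\|u\|_{L^\infty(\Om\times(0,\infty))}$ over all solutions of (\ref{0}) with data satisfying (\ref{init}) and (\ref{size}). Then there is $C=C(n)>0$ such that
 \[
  \frac MC\le\ln\ln U(M)\le CM\ln M\qquad\mbox{for all sufficiently large }M.
 \]
\end{cor}

The number $n_0$ produced by our proof is very large, and we have not tried to optimize it. In particular, we obtain no lower bound for $n=3$. We also do not know whether the factor $\ln M$ can be removed.

\section{Preliminaries}
It will be convenient to consider, for $\eps\in(0,1]$, the system
\begin{equation}\label{0eps}
 u_t=\eps\Delta u-\na\cdot(u\na v),\qquad v_t=\eps\Delta v-uv
\end{equation}
under the initial and boundary conditions from (\ref{0}). A pair $(u,v)$ solves (\ref{0eps}) if and only if
\begin{equation}\label{scal}
 (x,t)\mapsto\frac1\eps\,(u,v)\Big(x,\frac t\eps\Big)
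\end{equation}
solves (\ref{0}) with data $\frac1\eps(u_0,v_0)$. We abbreviate $\cL:=\pa_t-\eps\Delta$.

\begin{lem}\label{lem_loc}
 Assume (\ref{init}). Then there are $\tm\in(0,\infty]$ and a unique classical solution of (\ref{0eps}) with
 $u,v\in C^{2,1}(\bom\times[0,\tm))\cap C^\infty(\bom\times(0,\tm))$. If $\tm<\infty$, then $u+|\na v|$ is unbounded. Moreover, $u>0$, $0<v\le\|v_0\|_{L^\infty(\Om)}$ and $\io u=\io u_0$ for all $t\in(0,\tm)$.
\end{lem}
\proof
 By (\ref{scal}) we may take $\eps=1$. The statement then follows from the standard local theory (\cite[Lemma 3.1]{BBTW}), Schauder estimates, the maximum principle and an integration of the first equation.
\qed

Both theorems make use of the following pointwise form of the energy identity.

\begin{lem}\label{lem_en}
 For a positive and nondecreasing $C^1$ function $\lam=\lam(t)$, let
 \[
  h_\lam:=u\ln\frac u\lam-u+\lam+\frac{|\na v|^2}{2v}\ge0.
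 \]
 Then for $t>0$,
 \begin{equation}\label{en}
  \cL h_\lam+\na\cdot\Big(u\ln\frac u\lam\,\na v\Big)+\eps\frac{|\na u|^2}u+\eps v|D^2\ln v|^2+\frac{u|\na v|^2}{2v}\le\lam'.
 \end{equation}
 Furthermore,
 \begin{equation}\label{el}
  u\le h_\lam+2\lam,\qquad u\ln\frac u\lam\le2h_\lam+\lam,\qquad\mbox{and}\qquad u\ln^2\frac u\lam\le\lam\ \mbox{ wherever }u\le\lam.
 \end{equation}
\end{lem}
\proof
 The chain rule gives
 \begin{align*}
  \cL\Big(u\ln\frac u\lam-u+\lam\Big)&=-\eps\frac{|\na u|^2}u-\na\cdot\Big(u\ln\frac u\lam\,\na v\Big)+\na u\cdot\na v+\lam'\Big(1-\frac u\lam\Big),\\
  \cL\frac{|\na v|^2}{2v}&=-\eps v|D^2\ln v|^2-\na u\cdot\na v-\frac{u|\na v|^2}{2v},
 \end{align*}
 and adding these we obtain (\ref{en}). For (\ref{el}) we use that $s\ln s\ge2s-3$ for $s>0$, and that $s\ln^2s\le1$ for $s\in(0,1]$.
\qed

\section{Localized energy analysis. The upper bound}\label{sec_up}
In this section we let $\eps=1$ and assume (\ref{init}) and (\ref{size}). The letter $C$ denotes positive constants which depend on $\Om$ only. Since (\ref{size}) remains true when $M$ is increased, we may suppose that $M$ exceeds any given constant of this type. We shall use the Gagliardo--Nirenberg inequality
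\begin{equation}\label{GN}
 \io|f|^{2+\frac4n}\le C\Big\{\io f^2\Big\}^{\frac2n}\io\big(|\na f|^2+f^2\big)\qquad\mbox{for all }f\in W^{1,2}(\Om).
\end{equation}
Boundary integrals are treated by a weighted version of the argument in \cite[Section 3]{LW}.

\begin{lem}\label{lem_bd}
 Let $\phi\in C^1(\bom)$ be positive with $|\na\phi|\le a\phi$ for some $a\ge1$. For $t\in(0,\tm)$, write
 \[
  I:=\io\frac{|\na v|^4}{v^3}\phi,\qquad J:=\io v|D^2\ln v|^2\phi,\qquad K:=\io\frac{|\na v|^2}v\phi.
 \]
 Then
 \[
  I\le C(J+a^2K)\qquad\mbox{and}\qquad\int_{\pO}\frac{\pa h_\lam}{\pa\nu}\phi\le\frac J2+CaK.
 \]
\end{lem}
\proof
 An integration by parts in $I=\io\phi|\na\ln v|^2\na\ln v\cdot\na v$ shows that $I\le C\sqrt{IJ}+a\sqrt{IK}$, which implies the first claim. On $\pO$ we have $\frac{\pa h_\lam}{\pa\nu}=\frac1{2v}\frac{\pa|\na v|^2}{\pa\nu}\le C\frac{|\na v|^2}v$ (\cite[Lemma 4.2]{MS}). Since
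 $\na\frac{|\na v|^2}v=2D^2\ln v\cdot\na v+\frac{|\na v|^2}{v^2}\na v$,
 the embedding $W^{1,1}(\Om)\hookrightarrow L^1(\pO)$ bounds the boundary integral by
 $C(\sqrt{JK}+\sqrt{IK}+aK)\le C(\sqrt{JK}+aK)$. It remains to apply Young's inequality.
\qed

The choice $\phi\equiv1$ leads to a first bound.

\begin{lem}\label{lem_glob}
 We have $\io h_M\le CM$ for all $t\in[0,\tm)$.
\end{lem}
\proof
 With $\phi\equiv1$ and $D:=\io\frac{|\na u|^2}u$, (\ref{en}) and Lemma \ref{lem_bd} yield $\frac d{dt}\io h_M+D+\frac J2\le CK$. Here $K^2\le I\io v\le CM(J+K)$, so that $K\le C\sqrt{MJ}+CM$. As $\io u\le CM$, from (\ref{GN}) we moreover get
 \[
  \io u\ln\frac uM\le nM^{-\frac1n}\Big\{\io u\Big\}^{\frac12}\Big\{\io u^{1+\frac2n}\Big\}^{\frac12}\le C\sqrt{M(D+M)}.
 \]
 Hence $\frac d{dt}\io h_M+\io h_M\le CM$ by Young's inequality. This proves the claim, because $h_M\le\frac32M$ at $t=0$.
\qed

Let $G(x,x_0,s)$ denote the Neumann heat kernel of $\Om$. For $s\in(0,1]$ and $x,x_0\in\bom$ it satisfies
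\begin{equation}\label{G}
 G\ge\frac1Cs^{-\frac n2}e^{-\frac{C|x-x_0|^2}s}\qquad\mbox{and}\qquad
 G+\sqrt s\,|\na_xG|\le Cs^{-\frac n2}e^{-\frac{|x-x_0|^2}{Cs}};
\end{equation}
see \cite{GSC} for the two-sided bound, and \cite{EI} or \cite[Lemma 2.2]{SWY2} for the gradient estimate. For $s\ge1$ we have $\frac1C\le G\le C$, and the derivatives of $G$ decay exponentially in $s$. Gaussian tails are too thin to account for tactic transport. We therefore work with a weight which has algebraic tails, but which is still almost a supersolution of the heat equation. We fix $\gamma:=\frac1{24}$.

\begin{lem}\label{lem_w}
 For each $x_0\in\bom$ there is a smooth function $\phi=\phi(x,\tau)$ on $\bom\times(0,1]$ such that $\io\phi(\cdot,\tau)=1$, that $\frac{\pa\phi}{\pa\nu}=0$ on $\pO$, and that with $Y:=\big(1+\frac{|x-x_0|^2}\tau\big)^{1/2}$,
 \[
  \Delta\phi-\phi_\tau\le\frac\gamma\tau\phi,\qquad
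  \frac1C\le\tau^{\frac n2}Y^{n+2-2\gamma}\phi\le C\qquad\mbox{and}\qquad
  |\na\phi|\le\frac{C\phi}{\sqrt\tau\,Y}.
 \]
\end{lem}
\proof
 Let $w(s):=c_1(s-1)^{\gamma-1}s^{-1}$, with $c_1$ such that $\int_1^\infty w=1$, and put
 \[
  \phi(x,\tau):=\int_1^\infty w(s)G(x,x_0,s\tau)\,ds.
 \]
 Since $((s-1)w)'\le\gamma w$, an integration by parts shows that
 \[
  \Delta\phi-\phi_\tau=-\frac1\tau\int_1^\infty(s-1)w(s)\frac d{ds}G(x,x_0,s\tau)\,ds\le\frac\gamma\tau\phi.
 \]
 The lower bound for $\phi$ results from restricting the integral to $s\in(2Y^2,3Y^2)$. By (\ref{G}), the range $s\le\frac1\tau$ contributes at most
 \[
  C\tau^{-\frac{n+i}2}\int_1^\infty w(s)s^{-\frac{n+i}2}e^{-\frac{Y^2}{Cs}}ds\le C\tau^{-\frac{n+i}2}Y^{-n-i-2+2\gamma}
 \]
 to $|\na^i\phi|$ for $i\in\{0,1\}$. The remaining range contributes at most $C\tau^{1-\gamma}$, which obeys the same bound because $\sqrt\tau\,Y\le C$.
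\qed

The key observation is that the energy flux in (\ref{en}) is harmless at distances larger than a multiple of $\sqrt{\tau M\ln M}$ from $x_0$. At smaller distances it can be controlled by a quantity which is integrable in time.

\begin{lem}\label{lem_flux}
 Let $t\in(0,\tm)$, $\tau\in(0,1]$ and $\lam>0$ be such that $\io h_\lam(\cdot,t)\phi(\cdot,\tau)\le2\lam$. Then
 \[
  \io u\Big|\ln\frac u\lam\Big||\na v||\na\phi|\le\io\Big(\frac{|\na u|^2}u+\frac{u|\na v|^2}{2v}\Big)\phi+\frac{3\gamma\lam}\tau+M^{CM}\lam\io|\na v|^2G(\cdot,x_0,\tau).
 \]
\end{lem}
\proof
 By (\ref{el}) we have $\io u\phi\le4\lam$. We let $A:=(MY)^{2n+4}$ and $L:=\sqrt{c_1M\ln M}$, where $c_1=c_1(\Om)\ge1$ is chosen below, and may assume that $L\le M$. We split $\Om$ into
 \[
  \Om_1:=\{u>A\lam\},\qquad\Om_2:=\{u\le A\lam,\ Y>L\},\qquad\Om_3:=\{u\le A\lam,\ Y\le L\}.
 \]
 On $\Om_1\cup\Om_2$ we use $v\le M$ to estimate
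 \[
  u\Big|\ln\frac u\lam\Big||\na v||\na\phi|\le\frac{u|\na v|^2}{2v}\phi+P,\qquad\mbox{where}\quad P:=\frac{CM}{\tau Y^2}\,u\ln^2\frac u\lam\cdot\phi.
 \]
 In $\Om_1$ we have $\ln^2\frac u\lam\le CA^{-\frac1n}(\frac u\lam)^{\frac2n}$, and Lemma \ref{lem_w} shows that $\frac1\tau\le C(Y^{n+2}\phi)^{\frac2n}$. Thus (\ref{GN}) with $f=\sqrt{u\phi}$ yields
 \[
  \int_{\Om_1}P\le\frac CM\lam^{-\frac2n}\io(u\phi)^{1+\frac2n}\le\frac CM\Big\{\io\frac{|\na u|^2}u\phi+\frac\lam\tau\Big\}\le\io\frac{|\na u|^2}u\phi+\frac{\gamma\lam}\tau
 \]
 for large $M$. In $\Om_2$, (\ref{el}) implies that $u\ln^2\frac u\lam\le\lam+(2h_\lam+\lam)\ln A$. Therefore
 \[
  \int_{\Om_2}P\le\frac{CM\ln(ML)}{L^2}\cdot\frac\lam\tau\le\frac C{c_1}\cdot\frac\lam\tau\le\frac{\gamma\lam}\tau
 \]
 if $c_1$ is large. In $\Om_3$ we have $u|\ln\frac u\lam|\le A^2\lam\le M^C\lam$, and $\phi\le Ce^{CL^2}G(\cdot,x_0,\tau)$ by (\ref{G}). Hence the contribution of $\Om_3$ is at most
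 \[
  \frac{M^C\lam}{\sqrt\tau}\int_{\Om_3}|\na v|\phi\le\frac{\gamma\lam}\tau+M^Ce^{CL^2}\lam\io|\na v|^2G(\cdot,x_0,\tau).
 \]
 Adding these estimates completes the proof.
\qed

If we let the normalization $\lam$ grow suitably in time, we obtain a bound of Morrey type.

\begin{lem}\label{lem_mor}
 With $N:=\exp(M^{CM})$, the Neumann heat semigroup satisfies
 \[
  \|e^{\tau\Delta}u(\cdot,t)\|_{L^\infty(\Om)}\le N\tau^{-\frac14}\qquad\mbox{for all $t\in[0,\tm)$ and }\tau\in(0,1].
 \]
\end{lem}
\proof
 We fix $x_0\in\bom$ and $t_0>0$ with $t_1:=(t_0-1)_+<\tm$. For $t_1\le t<\min\{t_0,\tm\}$, we evaluate $\phi$ and $G(\cdot,x_0,\cdot)$ at $\tau=t_0-t$ and set $\Psi(t):=\io h_{\lam(t)}\phi$. According to (\ref{en}) and Lemmas \ref{lem_bd}, \ref{lem_w} and \ref{lem_flux},
 \begin{equation}\label{Psi}
  \Psi'\le\lam'+\Big(\frac{5\gamma}\tau+g\Big)\lam\quad\mbox{whenever }\Psi\le2\lam,\qquad\mbox{where}\quad g(t):=\frac C{\sqrt\tau}+M^{CM}\io|\na v|^2G.
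 \end{equation}
 Since $\frac d{dt}\io v^2G\le-2\io|\na v|^2G$ and $\io v^2G\le M^2$, the integral of $g$ over our time interval is at most $M^{CM}$.

 We now define $\lam$ by $\lam'=(\frac{6\gamma}\tau+g)\lam$ and $\lam(t_1)=c_1M$. If $c_1=c_1(\Om)\ge1$ is large, then $\Psi(t_1)\le\io h_M\phi+\lam(t_1)<2\lam(t_1)$. Indeed, for $t_1=0$ this follows from $h_M\le\frac32M$, and for $t_1>0$ from Lemma \ref{lem_glob} and $\phi(\cdot,1)\le C$. By (\ref{Psi}), $\Psi'<2\lam'$ whenever $\Psi=2\lam$, so that the inequality $\Psi<2\lam$ persists. As $G\le C\phi$ and $6\gamma=\frac14$, we conclude from (\ref{el}) that
 \[
  \io uG\le C\lam(t)\le CM\tau^{-\frac14}\exp(M^{CM}).
 \]
 Since $x_0$ and $t_0$ were arbitrary, the claim follows.
\qed

\proofc of Theorem \ref{theo_up}. \quad
 We apply Duhamel's formula on $((t-1)_+,t)$. Using (\ref{G}), the inequality $|\na v_0|\le M$ and Lemma \ref{lem_mor}, we find that
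 \[
  \|\na v(\cdot,t)\|_{L^\infty(\Om)}\le CM+CM\int_{(t-1)_+}^t(t-s)^{-\frac12}\big\|e^{\frac{t-s}2\Delta}u(\cdot,s)\big\|_{L^\infty(\Om)}ds\le CMN.
 \]
 Given $T<\tm$, let $S:=\|u\|_{L^\infty(\Om\times(0,T))}$. For $\tau\in(0,1]$, Duhamel's formula for $u$ on $((t-\tau)_+,t)$ similarly gives
 $S\le M+N\tau^{-\frac14}+c_1MN\sqrt\tau\,S$ with some $c_1=c_1(\Om)\ge1$. The choice $\tau:=(2c_1MN)^{-2}$ shows that $S\le\exp(M^{CM})$. By Lemma \ref{lem_loc}, it also follows that $\tm=\infty$.
\qed

\section{A minimum principle for radial solutions}
From now on we let $\Om=B_1$, and consider (\ref{0eps}) with radial data which satisfy (\ref{init}) as well as
\begin{equation}\label{init2}
 v_0\le1\qquad\mbox{and}\qquad u_0v_0\ge\frac34v_{0r}^2.
\end{equation}
The solution is radial by uniqueness, and global by Theorem \ref{theo_up} and (\ref{scal}). We write
\[
 z:=1-v\in[0,1)\qquad\mbox{and}\qquad q:=z_r,
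\]
and let $\Delta=\pa_r^2+\frac{n-1}r\pa_r$ act on functions of $r=|x|$. Then
\begin{equation}\label{rad}
 \cL u=qu_r+u\Delta z,\qquad\cL z=uv,\qquad\cL q=vu_r-uq-\frac{\eps(n-1)}{r^2}q.
\end{equation}
For $s>0$ we introduce
\[
 \hq(s):=\frac{2(s^3-1)}{3s}\qquad\mbox{and}\qquad\hb(s):=\frac{s^3+2}{3s}.
\]
Since $s^6-14s^3+4$ is positive for small and for large $s$, we can fix $C_\star>0$ such that
\begin{equation}\label{Cstar}
 \frac{\hb(s)(s^6-14s^3+4)}{18s}\ge-C_\star\qquad\mbox{for all }s>0.
\end{equation}
For $\sigma>0$, the curve $s\mapsto(\sigma\hq(s),\sigma^2s^2\hb(s))$ bounds a convex region in the $(q,uv)$ plane from below. The next lemma describes this region by its tangents, and gives a condition on $\sigma=\sigma(r,t)$ under which the solution stays inside it.

\begin{lem}\label{lem_min}
 Let $T>0$, and let $\sigma\in C^0([0,1]\times[0,T])$ be nonnegative, vanish for $t=0$ and for $r\in\{0,1\}$, and be of class $C^{2,1}$ in $\{\sigma>0\}$. Suppose that
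 \begin{equation}\label{cond}
  \cL\sigma+\sigma\hb(s)\sigma_r\le\frac{n-1}{2r}\sigma^2s\,\hb(s)\hq(s)-C_\star\frac{\sigma^3}v-\frac{\eps n\sigma}{3r^2}
 \end{equation}
 at each point of $\{\sigma>0\}$, for any $s>0$ such that at this point
 \begin{equation}\label{cont}
  q=\sigma\hq(s)\qquad\mbox{and}\qquad uv\le\sigma^2s^2\hb(s).
 \end{equation}
 Then
 \begin{equation}\label{min}
  uv\ge aq-\frac{a^2}3+\frac43\sqrt a\,\sigma^{\frac32}\quad\mbox{in }[0,1]\times[0,T]\qquad\mbox{for all }a\ge0.
 \end{equation}
\end{lem}
\proof
 Let $S:=\frac23\sigma^{\frac32}v^{-\frac12}$. The substitution $a=\beta^2v$ turns (\ref{min}) into the claim that
 \[
  H(r,t,\beta):=u-\beta^2q+\frac13\beta^4v-2\beta S\ge0\qquad\mbox{for all }\beta\ge0.
 \]
 This is true for $t=0$ by (\ref{init2}), and for $r\in\{0,1\}$, where $q=S=0$. It also holds for $\beta=0$, and for $\beta\ge\beta_0$ with some large $\beta_0$. We fix a number $K$ which exceeds $|\Delta z+\beta^2q-\frac13\beta^4v|$ on $[0,1]\times[0,T]\times[0,\beta_0]$.

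 If the claim fails, then for some $\delta>0$ the function $H+\delta e^{Kt}$ has a first zero at a point with $t>0$, $r\in(0,1)$ and $\beta\in(0,\beta_0)$. If $\sigma$ vanishes at this point, we replace $\sigma$ by the zero function. This does not decrease $H$, and does not change its value at that point. In either case, at the point in question we have
 \begin{equation}\label{m1}
  H_\beta=0,\qquad H_r=0\qquad\mbox{and}\qquad\cL H\le-K\delta e^{Kt}.
 \end{equation}
 With $b:=\beta^2v-q$, the first two conditions and the identity $H=-\delta e^{Kt}$ say that
 \begin{equation}\label{m2}
  q=\frac23\beta^2v-\frac S\beta,\qquad b=\frac13\beta^2v+\frac S\beta,\qquad u=\beta^2b-\delta e^{Kt},\qquad u_r=\beta^2q_r+\frac13\beta^4q+2\beta S_r.
 \end{equation}
 On the other hand, by (\ref{rad}),
 \[
  \cL H=-bu_r+u\Big(\Delta z+\beta^2q-\frac13\beta^4v\Big)+\frac{\eps(n-1)\beta^2q}{r^2}-2\beta\cL S.
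 \]
 When we insert (\ref{m2}) and $\Delta z=q_r+\frac{n-1}rq$, the terms $\pm\beta^2bq_r$ cancel. By our choice of $K$, we obtain $\cL H>\mathcal R-K\delta e^{Kt}$, where
 \[
  \mathcal R:=\beta^2b\Big\{\frac{n-1}rq+\frac{\beta^2}3(2q-\beta^2v)\Big\}+\frac{\eps(n-1)\beta^2q}{r^2}-2\beta(\cL S+bS_r).
 \]
 To contradict (\ref{m1}), it thus suffices to show that $\mathcal R\ge0$. If $S\equiv0$, this is clear from $q=\frac23\beta^2v$.

 Otherwise $\sigma>0$ at our point, and we put $s:=\beta\sqrt{v/\sigma}$. Then (\ref{m2}) gives (\ref{cont}) and $b=\sigma\hb(s)$. Since $S$ is a convex function of $(\sigma,v)$,
 \[
  \cL S+bS_r\le\sqrt{\frac\sigma v}\,(\cL\sigma+b\sigma_r)+\frac S{2v}(uv+bq),\qquad\mbox{where}\quad uv+bq\le\sigma^2\hb\,(s^2+\hq).
 \]
 In view of the identity $s^4(2\hq-s^2)-2s(s^2+\hq)=\frac13(s^6-14s^3+4)$, this leads to
 \[
  \frac v{2\sigma s}\mathcal R\ge\frac{n-1}{2r}\sigma^2s\,\hb\,\hq+\frac{\sigma^3}v\cdot\frac{\hb\,(s^6-14s^3+4)}{18s}+\frac{\eps(n-1)}{2r^2}\sigma s\,\hq-(\cL\sigma+\sigma\hb\sigma_r).
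 \]
 The right-hand side is nonnegative by (\ref{Cstar}), the inequality $s\hq\ge-\frac23$ and (\ref{cond}).
\qed

The choice $\sigma\equiv0$ is always admissible. It shows that everywhere,
\begin{equation}\label{basic}
 uv\ge aq-\frac{a^2}3\quad\mbox{for all }a\ge0,\qquad\mbox{whence}\qquad uv\ge\frac34q_+^2\quad\mbox{and}\quad q\le2\sqrt u.
\end{equation}
For a nontrivial choice of $\sigma$, the verification of (\ref{cond}) will rest on an algebraic fact.

\begin{lem}\label{lem_alg}
 There is $C>0$ such that whenever $|\vartheta-1|\le\frac1C$,
 \[
  2\vartheta s\,\hb(s)\hq(s)-\hb(s)\big(s^2+\hq(s)\big)\ge-1-C|\vartheta-1|\qquad\mbox{for all }s>0.
 \]
\end{lem}
\proof
 Expanding shows that
 \[
  f(s):=1+2s\,\hb\,\hq-\hb\,(s^2+\hq)=\frac{(s-1)^2(4s^5+3s^4+2s^3+5s^2+4)}{9s^2}\ge0.
 \]
 Comparing the behavior as $s\to0$ and as $s\to\infty$, we moreover find $C$ such that $|2s\,\hb\,\hq|\le C(1+f)$. The expression in question is therefore at least $f-1-C|\vartheta-1|(1+f)$.
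\qed

\section{Converging fronts. The lower bound}
Three parameters will be chosen, in this order: a small number $\ka>0$, a dimension $n\ge n_0(\ka)$, and a diffusivity $\eps\le\eps_0(\ka,n)$. Each is subject to finitely many conditions, which we impose as they arise. In this section, $C$ denotes absolute constants, and $C(\ka)$ denotes constants depending on $\ka$ only. In particular, neither depends on $n$ or $\eps$.

We begin with the profile $\Phi$ of a barrier for $z$, which will travel at speed $\ka$ in suitable coordinates. The auxiliary function $\theta$ will determine our choice of $\sigma$ in Lemma \ref{lem_min}.

\begin{lem}\label{lem_prof}
 For all small $\ka>0$ there are $X\ge\ka^{-18}$, $X_1\ge X+3$, $\eta\in(0,1)$ and $\alpha,\Phi\in C^\infty([-2,X_1])$ such that with $\theta:=\Phi-4\alpha$ the following hold.
 \begin{itemize}
  \item[(i)] $\Phi$ is increasing, $\Phi(-2)=5\ka^{10}$, $\Phi(X+2)+4\eta\le\frac12$, $\Phi(X_1)=2$, and $\int_{-2}^{X_1}\Phi e^{-\xi}d\xi\le C\ka^{10}$.
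  \item[(ii)] $\theta(-2)=\ka^{10}$, $\alpha(X)+\eta<0$, and $\ka\theta'\ge(\alpha+\eta)_+^2+8C_\star(\alpha+\eta)_+^3+\eta$ on $[-2,X]$.
  \item[(iii)] $\alpha>0$ and $\alpha^2+(\alpha-\ka)\Phi'\ge\eta$ on $[-2,X-1]$, while $\Phi'\ge2\ka$ on $[X-1,X_1]$.
 \end{itemize}
\end{lem}
\proof
 We solve
 \[
  \alpha'=\frac{\alpha^3}{8\ka^2},\quad\alpha(-2)=\ka^{10},\qquad\qquad\Phi'=\frac{\alpha^2}\ka+\frac{\alpha^3}{\ka^2},\quad\Phi(-2)=5\ka^{10}
 \]
 up to the point $X-1:=4\ka^{-18}-6$, at which $\alpha=\ka$, $\alpha'=\frac\ka8$ and $\Phi'=2\ka$. On $[-2,X-1]$ we then have
 \[
  \ka\theta'=\alpha^2+\frac{\alpha^3}{2\ka}>\alpha^2+8C_\star\alpha^3\qquad\mbox{and}\qquad\alpha^2+(\alpha-\ka)\Phi'=\frac{\alpha^4}{\ka^2}>0.
 \]
 Beyond $X-1$ we continue both functions smoothly in such a way that
 \[
  2\ka\le\Phi'\le3\ka,\qquad\alpha'\le\frac\ka7,\qquad\alpha\le\frac{11}{10}\ka\qquad\mbox{and}\qquad\alpha(X)<0,
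 \]
 and we define $X_1$ by $\Phi(X_1)=2$. For small $\ka$, also on $[X-1,X]$ we obtain $\ka\theta'\ge\frac{10}7\ka^2>\alpha_+^2+8C_\star\alpha_+^3$.

 Since $\frac{d\Phi}{d\alpha}=\frac{8\ka}\alpha+8$ on $[-2,X-1]$, we have $\Phi(X+3)\le C\ka\ln\frac1\ka<\frac12$. For $\xi\le\ka^{-18}$ we have $\alpha\le2\ka^{10}$ and hence $\Phi'\le\ka^{10}$, which yields the integral bound in (i). By compactness, all requirements involving $\eta$ are met if $\eta$ is small.
\qed

We assume $n$ to be so large that $e^{X_1/n}\le\frac32$. With a fixed nondecreasing $\chi\in C^\infty(\R)$ satisfying $\chi\equiv0$ on $(-\infty,0]$ and $\chi\equiv\frac34$ on $[1,\infty)$, we choose
\begin{equation}\label{data}
 v_0(r):=1-\chi\big(n\ln(4r)-X\big)\qquad\mbox{and}\qquad u_0:=3v_{0r}^2.
\end{equation}
These functions do not depend on $\eps$, and they satisfy (\ref{init}) and (\ref{init2}). We let $(u,v)$ be the corresponding solution of (\ref{0eps}), and set
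\begin{equation}\label{par}
 \Lambda:=\frac\ka{8\eps},\qquad\mu:=e^{-\frac\Lambda2}\qquad\mbox{and}\qquad\rho:=\exp\big(-\mu^{-\frac12}\big)=\exp\big(-e^{\frac\ka{32\eps}}\big).
\end{equation}
For $R_0\in[\rho,\frac14]$, we consider the radius
\[
 R(t):=\sqrt{R_0^2-2n\ka t},\qquad0\le t\le T:=\frac{R_0^2-\rho^2}{2n\ka},
\]
which shrinks from $R_0$ to $\rho$. With it we associate
\[
 \om:=\frac nR,\qquad y:=\frac rR\qquad\mbox{and}\qquad\xi:=n\ln y.
\]
Then $y\le\frac32$ for $\xi\le X_1$, and
\begin{equation}\label{coord}
 \xi_t=\ka\om^2,\qquad\xi_r=\frac\om y,\qquad\frac{\om'}\om=\frac{y_t}y=\frac{\ka\om^2}n,\qquad
 \Delta=\frac{\om^2}{y^2}\Big(\pa_\xi^2+\frac{n-2}n\pa_\xi\Big).
\end{equation}
At a point where $z$ touches a barrier from below, we have no lower bound for $\Delta z$. We therefore compare $\Phi$ with a local average of $z$. We let $\delta:=\eta^2e^{-X}$, fix a nonnegative $j\in C_0^\infty((0,\delta))$ with $\int j=1$, and define
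\[
 \widetilde z(\xi,t):=z\big(R(t)e^{\xi/n},t\big)\qquad\mbox{and}\qquad Z(\xi,t):=\int_0^\delta\widetilde z(\xi-\xi',t)j(\xi')\,d\xi'.
\]

\begin{lem}\label{lem_slide}
 There is $R_0\in(\rho,\frac14)$ such that
 \begin{equation}\label{touch}
  \max\big\{Z(\xi,t)-\Phi(\xi)\ \big|\ \xi\in[-1,X_1],\ t\in[0,T]\big\}=0.
 \end{equation}
\end{lem}
\proof
 The maximum depends continuously on $R_0$. For $R_0=\rho$ it is negative, since then $T=0$ and $Z(\cdot,0)\equiv0$. For $R_0=\frac14$ it is positive, since then $Z(X+2,0)=\frac34>\Phi(X+2)$.
\qed

We keep this $R_0$ fixed, and note that $u$ and $z$ initially vanish in $\{\xi\le X\}$. Our goal is to show that the maximum in (\ref{touch}) can only be attained at $t=T$. For radial functions $f$, we let $\overline f(r):=\frac n{r^n}\int_0^rs^{n-1}f(s)ds$ denote the mean value over $B_r$.

The first step shows that the signal in the core stays intact as long as only few cells are found near its edge. It is this step which determines the size of $\rho$.

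\begin{lem}\label{lem_core}
 Let $t_1\in(0,T]$, and suppose that $\ou\le\ka^3\om^2$ on $\{\xi=1\}$ for all $t\in[0,t_1]$. Then
 \begin{equation}\label{core}
  z\le\eps\qquad\mbox{in }\{\xi\le-1\}
 \end{equation}
 for all $t\in[0,t_1]$.
\end{lem}
\proof
 With $\cD:=\pa_t-\eps(\pa_r^2+\frac{n+1}r\pa_r)$, averaging (\ref{rad}) and using (\ref{basic}) gives
 \begin{equation}\label{mean}
  \cD\ou=\frac nruq\le\frac{2\om}yu^{\frac32}\qquad\mbox{and}\qquad\cD\oz\le\ou,\qquad\mbox{where}\quad u=\ou+\frac rn\ou_r.
 \end{equation}
 Let $g(\xi):=\frac1\Lambda\ln(1+e^{\Lambda\xi})=\frac1\Lambda\ln(1+y^{n\Lambda})$, where we may assume that $\Lambda\ge1$. Then $g(1)\ge1$, and for $\xi\le1$,
 \[
  0\le g'\le\min\{1,e^{\Lambda\xi}\},\qquad g''\le\Lambda g',\qquad g\le4g',\qquad\frac{g'}{y^2}\le2g'+2\mu^2.
 \]
 The last inequality follows on distinguishing the cases $\xi\ge-1$ and $\xi<-1$. As $\eps(\Lambda+1)\le\frac\ka4$, we infer that
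 \begin{equation}\label{g}
  \cD g=\om^2\Big(\ka g'-\frac\eps{y^2}(g''+g')\Big)\ge\om^2\Big(\frac\ka2g'-\mu^2\Big).
 \end{equation}

 We claim that $\ou<W:=\om^2\big(\ka^3g+\mu(3-y)\big)$ in $\{\xi\le1\}$. This holds for $t=0$ and on $\{\xi=1\}$. A first contact cannot occur at $r=0$ either, since there $W_r<0=\ou_r$. For $r>0$, (\ref{coord}) and (\ref{g}) yield
 \[
  \cD W\ge\om^4\Big(\frac{\ka^4}2g'-\mu^2+\frac{\eps\mu}{ny}\Big),
 \]
 because $\om^2$ and $\om^2(3-y)$ are nondecreasing in $t$. At an interior point of first contact we would have $u=W+\frac rnW_r\le\om^2(5\ka^3g'+3\mu)$, and thus by (\ref{mean})
 \[
  \cD W\le\cD\ou\le C\om^4\Big(\ka^{\frac92}(g'+\mu^2)+\frac{\mu^{3/2}}y\Big).
 \]
 These two inequalities are incompatible if $\ka$ and $\eps$ are small, because $\sqrt\mu/\eps\to0$ as $\eps\to0$. This proves the claim.

 Next, by (\ref{g}) the function $V:=g+4\mu\int_0^t\om^2$ satisfies $\cD V\ge W\ge\cD\oz$ in $\{\xi\le1\}$. It dominates $\oz$ for $t=0$ and on $\{\xi=1\}$. Since $\cD$ is the radial heat operator in $\R^{n+2}$, the maximum principle shows that $\oz\le V$. Here
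 \[
  \int_0^t\om^2=\frac n\ka\ln\frac{R_0}{R(t)}\le\frac n\ka\ln\frac1\rho=\frac n{\ka\sqrt\mu}.
 \]
 For $\xi\le-1$ we have $g\le\mu^2$ and $\ou\le4\mu\om^2$. Using (\ref{basic}) once more, in this region we obtain
 \[
  z=\oz+\frac1{r^n}\int_0^rs^nq\,ds\le\oz+\frac{2r}n\sqrt{\ou}\le\mu^2+\frac{4n}\ka\sqrt\mu+4\sqrt\mu,
 \]
 which is smaller than $\eps$ if $\eps$ is small.
\qed

The hypothesis of Lemma \ref{lem_core} follows from (\ref{touch}). Roughly speaking, cells cannot carry energy toward the core without consuming signal on their way, and (\ref{touch}) says that little has been consumed.

\begin{lem}\label{lem_mass}
 For all $t\in[0,T]$ we have (\ref{core}) and
 \begin{equation}\label{ptw}
  z\le\Phi(\xi)+4\eta\qquad\mbox{in }\{-1\le\xi\le X\}.
 \end{equation}
\end{lem}
\proof
 Let $t_1\in(0,T]$ be maximal such that the hypothesis of Lemma \ref{lem_core} holds. We first consider $t\in[0,t_1]$, so that (\ref{core}) is available.

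 We fix a smooth function $p$ on $[0,1]$ with $p(r)=r$ for $r\le\frac34$, $0\le p'\le1$ and $p'(1)=0$, and introduce the weight
 \[
  \zeta:=\frac1{|B_R|}\cdot\frac1{1+e^4(p(r)/R)^{2n}}.
 \]
 Then $\zeta_r=0$ on $\pO$. In integrals of radial functions,
 \begin{equation}\label{z1}
  \zeta\,dx=\frac{e^\xi\,d\xi}{1+e^{2\xi+4}}\quad\mbox{for }r\le\frac34,\qquad\mbox{while}\qquad\int_{\{r>3/4\}}\zeta\le\Big(\frac{16R}9\Big)^n\le2^{-n};
 \end{equation}
 in particular, $\io\zeta\le C$. Differentiation shows that $|\na\zeta|\le C\om\zeta$, and that $|\Delta\zeta|/(\om^2\zeta)$ is bounded in terms of $n$. Hence $\eps|\Delta\zeta|\le\frac\ka4\om^2\zeta$ for small $\eps$. Moreover, $\zeta_t=\ka\om^2(1-m)\zeta$, where $m:=2/(1+e^{-4}(R/p)^{2n})$ lies in $[0,2]$ and is at least $\frac32$ for $\xi\ge-1$. Consequently,
 \begin{equation}\label{z2}
  -2\ka\om^2\zeta\le\zeta_t+\eps\Delta\zeta\le\Big(-\frac\ka4+{\bf 1}_{\{\xi\le-1\}}\Big)\om^2\zeta.
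 \end{equation}
 With $\lam:=\ka^6\om^2$, we now define
 \[
  E(t):=\frac1{\om^2}\io\Big(h_\lam+\frac{uv}4\Big)\zeta\qquad\mbox{and}\qquad F(t):=\io\big(z+\eps-\eps e^{-z/\eps}\big)\zeta.
 \]
 From (\ref{rad}) and (\ref{z2}) we obtain
 \begin{equation}\label{F1}
  F'+2\ka\om^2F\ge\io\big(uv+e^{-z/\eps}q^2\big)\zeta.
 \end{equation}
 By (\ref{touch}) and Lemma \ref{lem_prof} (i), $\int_{-1}^{X}\widetilde ze^{-\xi}d\xi\le C\int_{-1}^{X_1}Ze^{-\xi}d\xi\le C\ka^{10}$. Together with (\ref{core}) and (\ref{z1}), this gives
 \begin{equation}\label{F2}
  0\le F\le2\io z\zeta\le C\big(\eps+\ka^{10}+e^{-X}+2^{-n}\big)\le\ka^6.
 \end{equation}

 To estimate $E$, we add to (\ref{en}) one quarter of the identity
 \[
  \cL(uv)+\na\cdot(uv\na v)=uq^2-u^2v-2\eps\na u\cdot\na v.
 \]
 Since $v\le1$ and $\frac\eps2|\na u\cdot\na v|\le\eps\frac{|\na u|^2}u+\frac1{16}uq^2$, this results in
 \[
  \cL\Big(h_\lam+\frac{uv}4\Big)+\na\cdot\Big\{u\Big(\ln\frac u\lam+\frac v4\Big)\na v\Big\}+\frac{uq^2}{8v}+\frac{u^2v}4\le\lam'\le\om^2\lam.
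 \]
 We test this by $\zeta$. No boundary terms appear, because $u_r=q=\zeta_r=0$ on $\pO$. Young's inequality shows that
 \[
  u\Big|\ln\frac u\lam+\frac v4\Big||q||\na\zeta|\le\Big\{\frac{uq^2}{8v}+C\om^2uv\Big(1+\ln^2\frac u\lam\Big)\Big\}\zeta.
 \]
 In $\{\xi\le-1\}$, where $z\le\eps\le\frac12$, we furthermore have
 \[
  h_\lam+\frac{uv}4\le\lam+Cuv\Big(1+\ln^2\frac u\lam\Big)+3e^{-z/\eps}q^2.
 \]
 Using (\ref{z2}) and the fact that $\om$ is increasing, we thus arrive at
 \[
  E'+\frac\ka4\om^2E\le\io\Big\{2\lam+Cuv\Big(1+\ln^2\frac u\lam\Big)-\frac{u^2v}{4\om^2}+3e^{-z/\eps}q^2\Big\}\zeta.
 \]
 Where $u\le\lam$, we estimate the logarithmic term by (\ref{el}). Where $u>\lam$, we have $0<\ln\frac u\lam\le6\ln\frac1\ka+(\ln\frac u{\om^2})_+$, and therefore $C(1+\ln^2\frac u\lam)\le\frac u{4\om^2}+\frac1\ka$ if $\ka$ is small. By (\ref{F1}) and (\ref{F2}), it follows that
 \[
  E'+\frac\ka4\om^2E\le C\lam+\frac1\ka\io\big(uv+e^{-z/\eps}q^2\big)\zeta\le C\ka^6\om^2+\frac{F'}\ka,
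 \]
 and hence that
 \begin{equation}\label{EF}
  \Big(E-\frac F\ka\Big)'+\frac\ka4\om^2\Big(E-\frac F\ka\Big)\le C\ka^6\om^2.
 \end{equation}
 At $t=0$, (\ref{data}) shows that $u+\frac{q^2}v\le Cn^2\le C\om^2$, and that $u$ and $q$ vanish outside $\{\xi\ge X,\ r\le\frac34\}$. Thus $E(0)\le C\ka^6+Ce^{-X}\ln\frac1\ka\le C\ka^6$. Now (\ref{EF}) and (\ref{F2}) imply that $E\le C\ka^5$, so that by (\ref{el}),
 \begin{equation}\label{mass}
  \io u\zeta\le C\ka^5\om^2\qquad\mbox{for all }t\in[0,t_1].
 \end{equation}
 In particular, $\ou\le C\ka^5\om^2\le\frac12\ka^3\om^2$ on $\{\xi=1\}$. By maximality of $t_1$, we conclude that $t_1=T$.

 Finally, (\ref{mass}) and (\ref{z1}) yield $\int_{-2}^Xu\,d\xi\le e^X\om^2$, and (\ref{basic}) gives $\widetilde z_\xi=\frac{yq}\om\le\frac{4\sqrt u}\om$ for $\xi\le X$. For $\xi\in[-1,X]$ and $\xi'\in(0,\delta)$, the Cauchy--Schwarz inequality therefore shows that
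 \[
  \widetilde z(\xi,t)-\widetilde z(\xi-\xi',t)\le4\sqrt{\delta e^X}=4\eta.
 \]
 Hence $\widetilde z\le Z+4\eta$, and (\ref{ptw}) follows from (\ref{touch}).
\qed

With this pointwise upper bound for $z$ at hand, we can apply the minimum principle in its full strength. In contrast to (\ref{basic}), the resulting estimate keeps the consumption rate positive also where the signal is flat.

\begin{lem}\label{lem_gain}
 For all $t\in[0,T]$ and $a\ge0$,
 \begin{equation}\label{gain}
  uv\ge a\Big(q+\frac\om2\big(z-\theta(\xi)\big)\Big)-a^2\qquad\mbox{in }\{-2\le\xi\le X\}.
 \end{equation}
\end{lem}
\proof
 We let $\sigma:=\frac\om4(z-\theta(\xi))_+$ for $\xi\in[-2,X]$, and $\sigma:=0$ elsewhere. By Lemma \ref{lem_prof} (ii), $\theta$ is increasing on $[-2,X]$, with $\theta\ge\ka^{10}>\eps$. Hence $\sigma$ vanishes for $t=0$, and by (\ref{core}) also for $\xi\le-1$. From (\ref{ptw}) and Lemma \ref{lem_prof} (i) we see that
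 \begin{equation}\label{sig}
  \widehat\sigma:=\frac\sigma\om\le\min\{\alpha(\xi)+\eta,1\}\qquad\mbox{and}\qquad v\ge\frac12\qquad\mbox{in }\{\sigma>0\}.
 \end{equation}
 In particular, $\sigma$ vanishes near $\{\xi=X\}$, and is thus continuous.

 Suppose that $\sigma>0$ and that (\ref{cont}) holds. Since $\theta$ is increasing, (\ref{rad}) and (\ref{coord}) imply
 \[
  \cL\sigma+\sigma\hb\sigma_r\le\frac\om4\Big(\sigma^2\hb\,(s^2+\hq)-\cL\theta\Big)+\frac{\om^2\sigma}n,
  \qquad\mbox{where}\quad\cL\theta\ge\om^2\big(\ka\theta'-C(\ka)\eps\big).
 \]
 We subtract the left-hand side of (\ref{cond}) from the right-hand side, and multiply by $\frac4{\om^3}$. With $\vartheta:=\frac{n-1}{ny}$, the result is at least
 \[
  \ka\theta'+\widehat\sigma^2\Big(2\vartheta s\,\hb\,\hq-\hb\,(s^2+\hq)\Big)-8C_\star\widehat\sigma^3-C(\ka)\Big(\eps+\frac1n\Big).
 \]
 As $|\vartheta-1|\le\frac{C(\ka)}n$ for $\xi\in[-2,X]$, Lemma \ref{lem_alg}, (\ref{sig}) and Lemma \ref{lem_prof} (ii) bound this from below by
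 \[
  \ka\theta'-\widehat\sigma^2-8C_\star\widehat\sigma^3-C(\ka)\Big(\eps+\frac1n\Big)\ge\eta-C(\ka)\Big(\eps+\frac1n\Big).
 \]
 This is positive for large $n$ and small $\eps$, so that Lemma \ref{lem_min} applies. By convexity we have $\frac43\sqrt a\,\sigma^{\frac32}\ge2a\sigma-\frac23a^2$, and hence (\ref{min}) entails (\ref{gain}).
\qed

Wherever the solution touches the barrier, it therefore advances strictly faster than the barrier does.

\begin{lem}\label{lem_end}
 If the maximum in (\ref{touch}) is attained at $(\xi_\star,t_\star)$, then $t_\star=T$.
\end{lem}
\proof
 We have $Z(-1,t)\le\eps<\Phi(-1)$ by (\ref{core}), and $Z(X_1,t)\le1<\Phi(X_1)$. Thus $\xi_\star\in(-1,X_1)$. If $t_\star<T$, then at $(\xi_\star,t_\star)$,
 \begin{equation}\label{e1}
  Z=\Phi,\qquad Z_\xi=\Phi'\qquad\mbox{and}\qquad Z_t\le0.
 \end{equation}
 According to (\ref{rad}) and (\ref{coord}),
 \begin{equation}\label{e2}
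  \frac{\widetilde z_t}{\om^2}=-\ka\widetilde z_\xi+\frac{uv}{\om^2}+\frac\eps{y^2}\Big(\widetilde z_{\xi\xi}+\frac{n-2}n\widetilde z_\xi\Big)
  \qquad\mbox{and}\qquad\frac q\om=\widetilde z_\xi+\Big(\frac1y-1\Big)\widetilde z_\xi.
 \end{equation}
 We convolve with $j$. Integrating by parts and using that $0\le\widetilde z\le1$ and $y=e^{\xi/n}$, we see that the last summands in the two identities contribute at most $C(\ka)\eps$ and $\frac{C(\ka)}n$ in modulus, respectively.

 If $\xi_\star\le X-1$, we insert (\ref{gain}) with $a:=\om\alpha(\xi_\star)$ into (\ref{e2}). As $\theta\le\theta(\xi_\star)$ on $[\xi_\star-\delta,\xi_\star]$, from (\ref{e1}) and Lemma \ref{lem_prof} (iii) we then obtain that at $(\xi_\star,t_\star)$,
 \[
  \frac{Z_t}{\om^2}+C(\ka)\Big(\eps+\frac1n\Big)\ge(\alpha-\ka)\Phi'+\frac\alpha2(\Phi-\theta)-\alpha^2=(\alpha-\ka)\Phi'+\alpha^2\ge\eta.
 \]
 If $\xi_\star>X-1$, we instead use (\ref{basic}) with $a:=3\ka\om$, and find that
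 \[
  \frac{Z_t}{\om^2}+C(\ka)\Big(\eps+\frac1n\Big)\ge2\ka\Phi'-3\ka^2\ge\ka^2.
 \]
 For large $n$ and small $\eps$, in both cases it follows that $Z_t>0$, contrary to (\ref{e1}).
\qed

It remains to translate contact at the radius $\rho$ into a lower bound for the density.

\medskip
\proofc of Theorem \ref{theo_low}. \quad
 We fix $\ka$ and then $n_0\ge\frac1\ka$ as required above. Given $n\ge n_0$, we take $(u_0,v_0)$ from (\ref{data}), and let $\eps:=\frac1M$ with $M$ large.

 Since $R(T)=\rho$, Lemmas \ref{lem_slide} and \ref{lem_end} provide $r_\star\le\frac32\rho$ such that $z(r_\star,T)\ge\Phi(-2)=5\ka^{10}$. On the other hand, (\ref{core}) says that $z(r,T)\le\eps\le\ka^{10}$ for $r\le\frac\rho2$. By (\ref{basic}), therefore,
 \[
  4\ka^{10}\le\int_{\rho/2}^{2\rho}q_+(r,T)\,dr\le2\Big\{2\rho\int_{\rho/2}^{2\rho}u(r,T)\,dr\Big\}^{\frac12}.
 \]
 Hence $\ou(2\rho,T)\ge c_1\rho^{-2}$ with some $c_1=c_1(n)>0$.

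 By (\ref{scal}), the function $(x,t)\mapsto Mu(x,Mt)$ is the first component of the solution to (\ref{0}) with data $(Mu_0,Mv_0)$. As $0<T\le\frac1{32n\ka}\le1$, in view of (\ref{par}) we obtain (\ref{low}) with $c:=\frac\ka{32}$ and $t_M:=\frac TM$, provided that also $M\ge\frac1{c_1}$.
\qed

\end{document}
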